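\documentclass[11pt, a4paper, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\st}{\;:\;}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\dive}{div}

\title[The logarithmic Choquard equation]{The logarithmic Choquard equation: an elementary proof of the nondegeneracy of the groundstate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35J61, 35Q40}
\keywords{Logarithmic Choquard equation; planar Schr\"odinger--Newton system; nondegeneracy; reflections}

\begin{document}

\begin{abstract}
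We give a short proof that the positive solution of
\[
-\Delta u + a u = \frac{1}{2\pi}\Bigl[\ln \frac{1}{\abs{x}} \ast \abs{u}^2\Bigr] u \qquad \text{in \(\R^2\)}
\]
is \emph{nondegenerate} for every \(a>0\), a theorem due to D.~Bonheure, S.~Cingolani and J.~Van Schaftingen (J. Funct. Anal., 2017). The proof uses no spectral theory, no angular expansion and no decay estimate on the solution.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the logarithmic Choquard equation
\begin{equation}
\label{eqChoquard}
-\Delta u + a u = \frac{1}{2\pi}\Bigl[\ln \frac{1}{\abs{\cdot}} \ast \abs{u}^2\Bigr] u \qquad \text{in \(\R^2\)},
\end{equation}
where \(a\) is a positive constant. It is the planar version of the Choquard--Pekar equation, in which a particle is attracted by its own Newtonian potential.

In dimension three, the groundstate is unique by the work of E.\thinspace H.\thinspace Lieb \cite{Lieb}, and it is nondegenerate by the works of E.\thinspace Lenzmann \cite{Lenzmann} and of J.\thinspace Wei and M.\thinspace Winter \cite{WeiWinter}. Nondegeneracy was extended to dimensions four and five in \cite{Chen}, and recently to wide ranges of Riesz kernels and powers in \cite{FanLiZhang,XiaZhangZhang}. All these nondegeneracy proofs go through spherical harmonics, and none of them covers the logarithmic kernel.

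In the plane, positive radial solutions were studied by Ph.\thinspace Choquard, J.\thinspace Stubbe and M.\thinspace Vuffray \cite{CSV}. The appropriate energy space, introduced by J.\thinspace Stubbe \cite{Stubbe}, is
\[
X = \Bigl\{ u \in H^1(\R^2) \st \int_{\R^2} \ln(1+\abs{x})\, \abs{u(x)}^2 \dif x < \infty \Bigr\}.
\]
S.\thinspace Cingolani and T.\thinspace Weth showed that \eqref{eqChoquard} has exactly one positive solution in \(X\) up to translations. We need only the symmetry part of their result.

\begin{theorem}[{\cite[Theorem 1.3]{CW}}]
\label{theoremSymmetry}
If \(a>0\), then each positive solution \(u \in X\) of \eqref{eqChoquard} is radially symmetric about some point of \(\R^2\).
\end{theorem}

Given such a solution, we set
\[
P\rho(x) = \frac{1}{2\pi}\int_{\R^2} \ln\abs{x-y}\,\rho(y) \dif y, \qquad V = a + P(u^2).
\]
The linearization of \eqref{eqChoquard} at \(u\) is then
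\[
\cL\varphi = -\Delta\varphi + V\varphi + 2u\,P(u\varphi).
\]
It acts in \(L^2(\R^2)\) on those \(\varphi \in X\) for which the distribution \(\cL\varphi\) is square integrable. Thus \(\ker\cL\) is the set of all \(\varphi\in X\) such that \(\cL\varphi=0\) in the sense of distributions. Our aim is a simpler proof of the main result of D.\thinspace Bonheure, S.\thinspace Cingolani and J.\thinspace Van Schaftingen \cite[Theorem 3]{BCV}.

\begin{theorem}
\label{theoremNondegenerate}
Let \(a>0\) and let \(u \in X\) be a positive solution of \eqref{eqChoquard}. Then
\[
\ker\cL = \bigl\{\gamma\cdot\nabla u \st \gamma\in\R^2\bigr\}.
\]
\end{theorem}

The proof in \cite{BCV}, which is the only one known to us, starts from decay estimates on \(u\) and splits \(\cL\) into angular sectors through the multipole expansion of the logarithm. In each nonradial sector, the lowest eigenvalue is shown to be attained and simple, and these eigenvalues are then compared with one another. The radial sector requires a growth estimate for an integro-differential equation.

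Here we compare an element of the kernel directly with the solutions generated by the symmetries, using two Wronskian computations. An element that is \emph{odd} across a line is divided by the corresponding translation mode, and one integration by parts shows that the quotient is constant. This replaces the whole analysis of the nonradial sectors. A \emph{radial} element must be a multiple of the dilation mode, because otherwise a Wronskian, which is integrable by the definition of \(X\), would be bounded below by \(c/r\). The dilation mode is then excluded by the constant term of its potential at infinity. The sharp asymptotics of \(u\), which are the other result of \cite{BCV}, are neither used nor reproved.

These ingredients have antecedents. Reflecting elements of the kernel is classical for local equations \cite{DGP}; see also \cite{DMV} for a recent nonlocal instance. J.\thinspace Ricaud \cite{Ricaud} determined the odd part of the kernel for anisotropic polarons, by a Perron--Frobenius argument. Our integration by parts is that of the Liouville theorem of H.\thinspace Berestycki, L.\thinspace Caffarelli and L.\thinspace Nirenberg \cite{BCN}, in the form for systems given by M.\thinspace Fazly and N.\thinspace Ghoussoub \cite{FG}. Working with the local linearized system goes back to \cite{WeiWinter}. The radial step is a shortened form of the comparison with the dilation mode in \cite{Lenzmann,BCV}, and a linear counterpart of the shooting argument in \cite{CSV}.

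Section~\ref{sectionFramework} gathers the few facts that we need about \(u\) and \(V\). Theorem~\ref{theoremNondegenerate} is proved in Section~\ref{sectionNondegeneracy}. Apart from Theorem~\ref{theoremSymmetry}, we rely only on the Sobolev embedding, interior elliptic regularity and the maximum principle for harmonic functions.

\section{Functional framework}
\label{sectionFramework}

We begin with the behaviour of logarithmic potentials at infinity. We write \(\ln_+ s = \ln\max(1,s)\).

\begin{lemma}
\label{lemmaPotential}
If \(\rho\) is the product of two functions of \(X\), then \(P\rho\) is locally bounded, \(\Delta P\rho=\rho\) in the sense of distributions and, as \(\abs{x}\to\infty\),
\[
P\rho(x) = \frac{\ln\abs{x}}{2\pi}\int_{\R^2}\rho + o(1).
\]
\end{lemma}

\begin{proof}
By the Sobolev and Cauchy--Schwarz inequalities, \(\rho\in L^1\cap L^2\) and \(\rho\ln(1+\abs{\cdot})\in L^1\). Write \(\ln\abs{z} = \ln_+\abs{z} - \ln_+(1/\abs{z})\). The last term is square integrable and supported in the unit disc, so its convolution with \(\rho\) is bounded and tends to \(0\) at infinity. For the other term, we have
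\[
\bigl\lvert \ln_+\abs{x-y} - \ln_+\abs{x} \bigr\rvert \le \ln(1+\abs{y}),
\]
and the left-hand side tends to \(0\) as \(\abs{x}\to\infty\) for each \(y\). This gives the local boundedness and, by dominated convergence, the expansion. The equation holds because \(\frac{1}{2\pi}\ln\abs{\cdot}\) is the fundamental solution of \(\Delta\).
\end{proof}

The set \(X\) is invariant under translations, so by Theorem~\ref{theoremSymmetry} we assume from now on that \(u\), and hence \(V\), is a function of \(r=\abs{x}\). By \eqref{eqChoquard} and Lemma~\ref{lemmaPotential},
\begin{equation}
\label{eqSystem}
\Delta u = Vu, \qquad \Delta V = u^2.
\end{equation}
Both functions belong to \(L^p_{\mathrm{loc}}\) for every \(p<\infty\), and are therefore smooth by elliptic regularity. Integrating \eqref{eqSystem} on discs, we get
\begin{equation}
\label{eqRadial}
r u'(r) = \int_0^r V u\, s\dif s, \qquad r V'(r) = \int_0^r u^2 s\dif s.
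\end{equation}
Setting \(M=\frac{1}{2\pi}\int_{\R^2}u^2>0\), we thus have, as \(r\to\infty\),
\begin{equation}
\label{eqInfinity}
V(r) = a + M\ln r + o(1), \qquad rV'(r) = M + o(1).
\end{equation}

\begin{lemma}
\label{lemmaMonotone}
There are smooth positive functions \(\alpha\) and \(\beta\) on \(\R^2\) such that \(\nabla u(x) = -\alpha(x)\,x\) and \(\nabla V(x) = \beta(x)\,x\).
\end{lemma}

\begin{proof}
By \eqref{eqRadial}, the formulas hold with
\[
\alpha(x) = -\int_0^1 V(tx)\,u(tx)\,t\dif t, \qquad \beta(x) = \int_0^1 u(tx)^2\,t\dif t>0 .
\]
In particular \(V\) increases with \(r\). If \(\alpha\le 0\) at some radius \(r_0\ge 0\), then \(u'(r_0)\ge0\) and \(V(r_0)\ge0\). By \eqref{eqRadial}, \(u'\ge0\) on \([r_0,\infty)\), which is impossible for a positive function in \(L^2(\R^2)\).
\end{proof}

Finally, we fix \(\chi\in C^\infty_c(\R^2)\) with \(0\le\chi\le1\) and \(\chi=1\) on \(B_1\), and we set \(\chi_R=\chi(\cdot/R)\) for \(R\ge1\). Then \(\abs{\nabla\chi_R}\le C/R\), and \(\int_{\R^2}\abs{\nabla\chi_R}^2\) does not depend on \(R\). For every smooth function \(f\),
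\begin{equation}
\label{eqCutoff}
\nabla f\cdot\nabla(\chi_R^2 f) = \abs{\nabla(\chi_R f)}^2 - f^2\abs{\nabla\chi_R}^2 .
\end{equation}

\section{Nondegeneracy of the groundstate}
\label{sectionNondegeneracy}

\subsection{The linearized system}

To each \(\varphi\in\ker\cL\) we associate its potential \(\psi=2P(u\varphi)\). By Lemma~\ref{lemmaPotential},
\begin{equation}
\label{eqLinearized}
\Delta\varphi = V\varphi + u\psi, \qquad \Delta\psi = 2u\varphi,
\end{equation}
so that \(\varphi\) and \(\psi\) are smooth, and
\begin{equation}
\label{eqPsi}
\psi(x) = \mu\ln\abs{x} + o(1) \quad\text{as \(\abs{x}\to\infty\)}, \qquad\text{where } \mu=\frac1\pi\int_{\R^2}u\varphi .
\end{equation}

The system \eqref{eqSystem} is invariant under translations and under the dilations \((u,V)\mapsto(\lambda^2u(\lambda\,\cdot),\lambda^2V(\lambda\,\cdot))\). Differentiating, we obtain the smooth solutions
\[
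(h,k) = (\partial_1u,\partial_1V) \qquad\text{and}\qquad (\zeta,\omega) = (2u+ru',\,2V+rV')
\]
of \eqref{eqLinearized}. The first one gives the easy inclusion in Theorem~\ref{theoremNondegenerate}.

\begin{lemma}
\label{lemmaTranslations}
For every \(\gamma\in\R^2\), the function \(\gamma\cdot\nabla u\) belongs to \(\ker\cL\).
\end{lemma}

\begin{proof}
By rotation, it suffices to consider \(h\). Testing \(\Delta h=Vh+uk\) against \(\chi_R^2h\) and using \eqref{eqCutoff}, we get
\[
\int_{\R^2}\abs{\nabla(\chi_Rh)}^2 + V\chi_R^2h^2 = \int_{\R^2}h^2\abs{\nabla\chi_R}^2 - \chi_R^2\,uhk .
\]
The right-hand side is bounded in \(R\), since \(u,h\in L^2\) and \(k\) is bounded by \eqref{eqInfinity}. As \(V\ge M\ln(1+r)-C\), it follows that \(h\in X\). Now \(\int_{\R^2}uh=0\) by oddness, so by Lemma~\ref{lemmaPotential} and \eqref{eqInfinity} the harmonic function \(2P(uh)-k\) tends to \(0\) at infinity. Hence \(k=2P(uh)\) and \(\cL h=0\).
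\end{proof}

\subsection{Radial elements of the kernel}

We first compare with the dilation mode.

\begin{proposition}
\label{propositionRadial}
If \(\varphi\in\ker\cL\) is radial, then \(\varphi=0\).
\end{proposition}

\begin{proof}
Let \(c=\varphi(0)/(2u(0))\) and define the smooth radial functions
\[
\eta = \frac{\varphi-c\zeta}{u}, \qquad \theta = \psi-c\omega .
\]
Then \(\eta(0)=0\) and, by \eqref{eqSystem} and \eqref{eqLinearized},
\begin{equation}
\label{eqEtaTheta}
(ru^2\eta')' = ru^2\theta, \qquad (r\theta')' = 2ru^2\eta .
\end{equation}
Integrating twice, we find \(\eta=S\theta\) and \(\theta=\theta(0)+TS\theta\), where
\[
S\xi(r) = \int_0^r\frac{1}{s\,u(s)^2}\int_0^s u^2\xi\,t\dif t\dif s, \qquad
T\xi(r) = \int_0^r\frac{2}{s}\int_0^s u^2\xi\,t\dif t\dif s .
\]
These operators preserve nonnegativity. Since \(t\le s\) in the integrals, both \(\abs{S\xi(r)}\) and \(\abs{T\xi(r)}\) are at most \(C_R\int_0^r\abs{\xi}\) for \(r\le R\). Hence \(\abs{(TS)^n\theta}\le\frac{(C_RR)^{2n}}{(2n)!}\max_{[0,R]}\abs{\theta}\) on \([0,R]\), and by iteration
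\[
\theta = \theta(0)\,E, \qquad\text{where } E=\sum_{n=0}^\infty(TS)^n1\ge1 .
\]
The first equation in \eqref{eqEtaTheta} now gives, for \(r\ge1\),
\[
\abs{u(r)^2\eta'(r)} = \frac{\abs{\theta(0)}}{r}\int_0^r u^2E\,s\dif s \ge \frac{\abs{\theta(0)}}{r}\int_0^1u^2s\dif s .
\]
On the other hand, as \(\zeta'=2u'+rVu\), we have
\[
u^2\eta' = u\varphi'-\varphi u' - c\,r\,\bigl(Vu^2-\abs{u'}^2\bigr),
\]
and this is integrable on \((1,\infty)\) with respect to \(\mathrm{d}r\), by \eqref{eqInfinity} and because \(u,\varphi\in X\). Since \(1/r\) is not integrable there, \(\theta(0)=0\). Thus \(\theta=0\) and \(\eta=0\), that is, \((\varphi,\psi)=c\,(\zeta,\omega)\). By \eqref{eqInfinity},
\[
\psi = 2cM\ln r + c\,(2a+M) + o(1) \qquad\text{as \(r\to\infty\)}.
\]
The expansion \eqref{eqPsi} has no constant term and \(2a+M>0\), so \(c=0\).
\end{proof}

\subsection{Odd elements of the kernel}

We next compare with the translation mode.

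\begin{proposition}
\label{propositionOdd}
If \(\varphi\in\ker\cL\) is odd in \(x_1\), then \(\varphi\) is a multiple of \(\partial_1u\).
\end{proposition}

\begin{proof}
The potential \(\psi\) is also odd in \(x_1\), and it tends to \(0\) at infinity because \(\mu=0\) in \eqref{eqPsi}. A smooth function that is odd in \(x_1\) is the product of \(x_1\) and a smooth function. Since \(h=-\alpha x_1\) and \(k=\beta x_1\) by Lemma~\ref{lemmaMonotone}, we can write
\[
\varphi=fh, \qquad \psi=gk,
\]
with \(f\) and \(g\) smooth on the whole plane. Moreover \(q=-uhk\ge0\). As both \((\varphi,\psi)\) and \((h,k)\) solve \eqref{eqLinearized},
\begin{align*}
\dive(h^2\nabla f) &= h\Delta\varphi-\varphi\Delta h = u\,(h\psi-k\varphi) = q\,(f-g),\\
\tfrac12\dive(k^2\nabla g) &= \tfrac12(k\Delta\psi-\psi\Delta k) = u\,(k\varphi-h\psi) = q\,(g-f).
\end{align*}
We test these equations against \(\chi_R^2f\) and \(\chi_R^2g\) respectively, and we add. By \eqref{eqCutoff},
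\[
\int_{\R^2} h^2\abs{\nabla(\chi_Rf)}^2 + \tfrac12k^2\abs{\nabla(\chi_Rg)}^2 + \chi_R^2\,q\,(f-g)^2
= \int_{\R^2}\bigl(\varphi^2+\tfrac12\psi^2\bigr)\abs{\nabla\chi_R}^2 .
\]
The three terms on the left are nonnegative, and therefore
\[
\int_{B_R}h^2\abs{\nabla f}^2 \le \frac{C}{R^2}\int_{\R^2}\varphi^2 + C\sup_{\abs{x}\ge R}\psi(x)^2 .
\]
The right-hand side tends to \(0\) as \(R\to\infty\). Since \(h\ne0\) almost everywhere, \(f\) is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremNondegenerate}]
By Lemma~\ref{lemmaTranslations}, it suffices to show that \(\varphi=0\) whenever \(\varphi\in\ker\cL\) is orthogonal in \(L^2(\R^2)\) to \(\partial_1u\) and \(\partial_2u\). Let \(e\) be a unit vector and let \(\sigma(x)=x-2(x\cdot e)e\). Since \(u\) is radial, \(\varphi-\varphi\circ\sigma\) belongs to \(\ker\cL\). By Proposition~\ref{propositionOdd} in rotated coordinates, this function is a multiple of \(e\cdot\nabla u\). But
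\[
\int_{\R^2}(\varphi-\varphi\circ\sigma)\,e\cdot\nabla u = 2\int_{\R^2}\varphi\;e\cdot\nabla u = 0,
\]
so \(\varphi=\varphi\circ\sigma\). Any two points with the same norm are exchanged by such a reflection. Hence \(\varphi\) is radial, and \(\varphi=0\) by Proposition~\ref{propositionRadial}.
\end{proof}

\begin{remark}
The sign of \(a\) was used only in Theorem~\ref{theoremSymmetry} and in the last line of the proof of Proposition~\ref{propositionRadial}. The conclusion of Theorem~\ref{theoremNondegenerate} therefore holds for every \(a\in\R\) and every positive radial solution \(u\in X\) such that \(2a+M\ne0\). This condition has a simple meaning. The function \(\lambda^2u(\lambda\,\cdot)\) solves \eqref{eqChoquard} with \(a\) replaced by \(\lambda^2(a+M\ln\lambda)\), and \(2a+M\) is the derivative of this parameter at \(\lambda=1\).
\end{remark}

\end{document}
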